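\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\bQ}{\bar{\mathbb{Q}}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title{The Strong Markov Property for Limits of\\ One Dimensional Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lowther proved that a finite-dimensional limit of real valued inhomogeneous diffusions, if it is continuous in probability, is an almost-continuous diffusion whenever the drifts satisfy a uniform one-sided Lipschitz condition. We study these limits with no hypothesis on the drifts. Every limit is a monotone function of a real valued strong Markov process with the same filtration. It is itself strong Markov if and only if it has a one-sided Lipschitz drift after a time-dependent change of scale.

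In the original scale, we show that a one-sided modulus of continuity for the drift guarantees the strong Markov property exactly when it satisfies an Osgood-type uniqueness condition. This modulus may be imposed either on the sequence or on the limit alone. In particular, every limit which is a local martingale is strong Markov. For continuous processes, a further drift of finite energy is allowed.
\end{abstract}

\section{Introduction}

A sequence of real valued diffusions can converge, in the sense of finite-dimensional distributions, to a process which jumps or which is not Markov. Lowther \cite{Low} showed that a one-sided Lipschitz bound on the drifts keeps the limit inside a class of strong Markov processes which he called almost-continuous diffusions. The purpose of this paper is to describe what happens without that bound, and to replace it by conditions which are necessary as well as sufficient.

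Let $\D$ be the space of cadlag paths $\R_+\to\R$, with coordinate process $X$ and natural filtration $\F^0_t=\sigma(X_s:s\le t)$. A \emph{law} is a probability measure $\PP$ on $\D$. We write $(\F_t)$ for the usual right-continuous $\PP$-augmentation of $(\F^0_t)$, and stopping times and martingales refer to this filtration. The notation $\PP_n\to\PP$ means that the finite-dimensional distributions converge weakly at the times of some dense subset of $\R_+$. The word `increasing' is used in the wide sense. The following notions are taken from \cite{Low}.

\begin{definition}\label{def:acd}
A cadlag adapted real valued process $\xi$ is
\begin{enumerate}
\item \emph{strong Markov} if to each $t\ge0$ and bounded Borel $f$ there corresponds a Borel function $F$ with $\E[f(\xi_{\tau+t})\mid\F_\tau]=F(\tau,\xi_\tau)$ at all finite stopping times $\tau$;
\item \emph{almost-continuous} if it is continuous in probability and, for all $s<t$, two independent copies $Y,Z$ of $\xi$ meet during $(s,t)$ almost surely on $\{Y_s<Z_s,\ Y_t>Z_t\}$;
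\item an \emph{almost-continuous diffusion} (ACD) if it has both properties.
\end{enumerate}
\end{definition}

Continuous strong Markov processes are ACDs. An \emph{ACD law} is a law under which $X$ is an ACD, and we call $\PP$ a \emph{diffusion limit} if $\PP_n\to\PP$ for some ACD laws $\PP_n$. In \cite{Low} the filtration is not made right-continuous, which gives a slightly weaker strong Markov property. That weaker property is all we require of the approximating laws $\PP_n$. Statements about the limit always refer to $(\F_t)$.

We say that $\xi$ \emph{has drift} $b$, for a Borel function $b:\R_+\times\R\to\R$, if $\xi_t-\xi_0-\int_0^tb(u,\xi_u)\,du$ is well defined and is a local martingale. The main result of \cite{Low}, Theorem 1.2 there, concerns ACD laws $\PP_n\to\PP$ under which $X$ has drifts satisfying
\begin{equation}\label{eq:lip}
b(t,y)-b(t,x)\le K(y-x)\qquad(t\ge0,\ x<y)
\end{equation}
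with a common constant $K$. It states that $X$ is an ACD under $\PP$, provided that it is continuous in probability. The drift condition plays no part in the proof of almost-continuity \cite[Lemma 3.1]{Low}. So the question is when a diffusion limit is strong Markov. \emph{In each result below, if $X$ is continuous in probability under $\PP$, then `$X$ is strong Markov' is the same as `$X$ is an ACD'.}

Given cadlag real valued processes $\xi,\eta$, call $\eta$ a \emph{monotone image} of $\xi$ if there is a Borel $\phi:\R_+\times\R\to[-\infty,\infty]$, increasing in its second argument, such that almost surely $\eta_t=\phi(t,\xi_t)$ for all $t$. If each is a monotone image of the other, call $\eta$ a \emph{rescaling} of $\xi$. Throughout, $g(x)=1/(1+e^{-x})$, and the \emph{potential process} of $X$ is the cadlag version of
\begin{equation}\label{eq:R}
R_t=\E\left[\int_t^\infty e^{t-u}g(X_u)\,du\,\Big|\,\F_t\right].
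\end{equation}
Our main result makes no assumption on the drifts of the approximating processes, which need not even be semimartingales.

\begin{theorem}\label{thm:main}
Let $\PP$ be any diffusion limit. Then $R$ is strong Markov, it has a drift satisfying \eqref{eq:lip} with $K=1$, and $X$ is a monotone image of $R$. Furthermore, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is strong Markov.
\item[(b)] There is a Borel function $h$ such that, almost surely, $R_t=h(t,X_t)$ for all $t$.
\item[(c)] Some rescaling of $X$ has a drift satisfying \eqref{eq:lip}.
\end{enumerate}
\end{theorem}

So the one-sided Lipschitz condition is necessary and sufficient, once it is placed on the limit and a change of scale is permitted.

Next, we determine how far \eqref{eq:lip} can be relaxed in the original scale. A \emph{modulus} is a Borel function $\rho:\R_+\times\R_+\to\R_+$ such that each $\rho(t,\cdot)$ is continuous, increasing, concave and zero at $0$, and $\rho(\cdot,1)$ is locally integrable. A drift $b$ \emph{has modulus} $\rho$ if
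\begin{equation}\label{eq:mod}
b(t,y)-b(t,x)\le\rho(t,y-x)\qquad(t\ge0,\ x<y).
\end{equation}
We call $\rho$ a \emph{uniqueness modulus} if $r\equiv0$ is the only continuous solution $r:\R_+\to\R_+$ of $r(t)=\int_0^t\rho(u,r(u))\,du$.

\begin{theorem}\label{thm:modulus}
For a modulus $\rho$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho$ is a uniqueness modulus.
\item[(b)] Whenever $\PP_n\to\PP$ for ACD laws $\PP_n$ under which $X$ has drifts with modulus $\rho$, the process $X$ is strong Markov under $\PP$.
\item[(c)] Whenever $\PP$ is a diffusion limit under which $X$ has a drift with modulus $\rho$, the process $X$ is strong Markov under $\PP$.
\end{enumerate}
\end{theorem}

Lowther's theorem is statement (b) for $\rho(t,r)=K^+r$. If $\rho(t,r)=\kappa(t)\varrho(r)$ with neither factor trivial, then (a) is Osgood's condition $\int_{0+}dr/\varrho(r)=\infty$. Concavity costs nothing here. If \eqref{eq:mod} holds with any increasing $\varrho$ such that $\varrho(0+)=0$ then, by subdividing $[x,y]$, it holds with the concave function $\inf_{a>0}(1+r/a)\varrho(a)\le2\varrho(r)$ in place of $\varrho(r)$.

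Statement (c) is of a different kind from the result of \cite{Low}, even for $\rho=0$. It applies when the drifts of the sequence blow up or oscillate, as they do in homogenization.

\begin{corollary}\label{cor:mart}
If $\PP$ is a diffusion limit under which $X$ is a local martingale, then $X$ is strong Markov.
\end{corollary}

An ACD martingale is determined in law by its one dimensional marginals \cite[Theorem 1.3]{LowFit}. The same therefore holds among all diffusion limits which are martingales and continuous in probability. For example, the fake Brownian motion of \cite{BLPS} is not a limit of one dimensional diffusions, whatever their drifts.

Finally, the drift condition only needs to hold after stopping and a change of measure.

\begin{definition}\label{def:adm}
A family of laws is \emph{admissible} if, for all $T,\eps>0$, there are a constant $L$ and a uniqueness modulus $\rho$ with the following property. For each $\PP$ in the family there exist a stopping time $\zeta\le T$, a law $\QQ$ equivalent to $\PP$, and a Borel function $b$ satisfying \eqref{eq:mod}, such that
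\[
\PP(\zeta<T)\le\eps,\qquad d\PP/d\QQ\le L,
\]
and $X_{t\wedge\zeta}-X_0-\int_0^{t\wedge\zeta}b(u,X_u)\,du$ is a $\QQ$-local martingale.
\end{definition}

We call $X$ \emph{Markov} if $\E[f(X_u)\mid\F_t]=\E[f(X_u)\mid X_t]$ for all $0<t<u$ and bounded Borel $f$.

\begin{theorem}\label{thm:adm}
Let $\PP_n\to\PP$, where the $\PP_n$ are ACD laws. Then $X$ is strong Markov under $\PP$ in each of the following cases.
\begin{enumerate}
\item The family $\{\PP_n:n\in\mathbb N\}$ is admissible.
\item $\{\PP\}$ is admissible, and we can always take $\QQ=\PP$.
\item $\{\PP\}$ is admissible, and $X$ is continuous under $\PP$.
\item $\{\PP\}$ is admissible, and $X$ is Markov and continuous in probability under $\PP$.
\end{enumerate}
\end{theorem}

The Markov property in case 4 is automatic if $X_t$ has no atoms for $t>0$ (Corollary \ref{cor:structure}). Case 2 covers drifts which only have a uniqueness modulus on each bounded interval of space, by stopping on exit from a large interval. Girsanov's theorem gives the following consequence.

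\begin{corollary}\label{cor:energy}
Let $\PP_n\to\PP$, where the $\PP_n$ are ACD laws. Suppose that, under $\PP_n$,
\begin{equation}\label{eq:energy}
X_t=X_0+M^n_t+\int_0^tb_n(u,X_u)\,du+\int_0^t\lambda^n_u\,d\langle M^n\rangle_u,
\end{equation}
where $M^n$ is a continuous local martingale, $\lambda^n$ is predictable, and the $b_n$ have a common uniqueness modulus. If, for each $T$, the energies $\int_0^T(\lambda^n)^2\,d\langle M^n\rangle$ are finite and their laws are tight, then $X$ is strong Markov under $\PP$.

The same conclusion holds if, instead, $X$ has a decomposition of this form under $\PP$, with almost surely finite energy on bounded intervals.
\end{corollary}

This includes strong Markov solutions of $dX=\sigma_n(t,X)\,dW+(b_n+c_n)(t,X)\,dt$ with $b_n$ as above and $|c_n|\le C|\sigma_n|$. No regularity or nondegeneracy of $\sigma_n$ or $c_n$ is needed. Section \ref{sec:ex} shows that the exponent $2$ in the energy cannot be lowered, that admissibility of $\{\PP\}$ is not enough on its own, and that $R$ cannot in general be replaced by an ACD in Theorem \ref{thm:main}.

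We now indicate how these results relate to earlier work. The proof in \cite{Low} rests on the stability of Lipschitz transition kernels under limits, an idea which goes back to Kellerer \cite{Kel}; see \cite{BPS} for a survey. Boubel and Juillet \cite[Lemma 2.23]{BJ} proved a counterpart for stochastically increasing kernels, which preserves the simple Markov property when the marginals are fixed. Examples of limits which are not strong Markov are given in \cite{Kus,Lej}. For homogeneous diffusions with a discontinuous scale function, Li \cite{Li} restores the strong Markov property by a Ray--Knight compactification.

Several of our tools are also borrowed. The use of potentials as coordinates is in the spirit of Ray \cite{Ray}, of Knight's prediction process \cite{Kni} and of Zvonkin's transformation \cite{Zvo}. Total positivity of diffusion kernels is due to Karlin and McGregor \cite{KM}, and its link with the likelihood ratio order is classical \cite{Kar,DM}. We couple independent copies as in Hobson \cite{Hob} and \cite{Low}, and we also use the Knothe--Rosenblatt coupling, which is applied to SDEs in \cite{BKR}.

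The main new observation is that the possible pasts of a diffusion limit can be totally ordered, in such a way that the future is stochastically increasing in the past. This is proved in Section \ref{sec:order}. It implies that the single number $R_t$ carries all of the relevant memory, as we show in Section \ref{sec:pot}. In Section \ref{sec:sm} we use the drift conditions to recover $R_t$ from $X_t$, and complete the proofs.

\section{Examples}\label{sec:ex}

The examples in this section show that the hypotheses above are needed.

\subsection{Drifts without uniqueness}\label{ex:osgood}

We first record a standard comparison result, which is used again in Section \ref{sec:sm}.

\begin{lemma}\label{lem:ode}
Let $\rho$ be a modulus, $s\ge0$ and $\delta>0$. The equation $r(t)=\delta+\int_s^t\rho(u,r(u))\,du$ has a unique solution $r_{s,\delta}$ on $[s,\infty)$. If $m\ge0$ is measurable and locally bounded with $m(t)\le\delta+\int_s^t\rho(u,m(u))\,du$ for $t\ge s$, then $m\le r_{s,\delta}\le r_{0,\delta}$ on $[s,\infty)$. If $\rho$ is a uniqueness modulus, then $r_{0,\delta}(T)\to0$ as $\delta\downarrow0$, for every $T$.
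\end{lemma}

\begin{proof}
By concavity, $\rho(u,\cdot)$ is Lipschitz on $[\delta,\infty)$ with the locally integrable constant $\rho(u,\delta)/\delta$. This gives existence and uniqueness, and Gronwall's inequality for $(m-r_{s,\delta})^+$ gives $m\le r_{s,\delta}$. Applying this comparison to $r_{s,\delta}$, extended by $\delta$ on $[0,s]$, gives $r_{s,\delta}\le r_{0,\delta}$. It also shows that $r_{s,\delta}$ decreases as $\delta\downarrow0$. By dominated convergence the limit solves the equation with $\delta=0$.
\end{proof}

Suppose that $\rho$ is not a uniqueness modulus. Let $r$ be a nonzero solution and $t_0$ its last zero. Set $a_n(t)=1/n+t_0-t$ for $t<t_0$ and $a_n(t)=r_{t_0,1/n}(t)$ for $t\ge t_0$. Then $a_n$ decreases to a continuous function $a$, with $a(t_0)=0$ and $a\ge r>0$ on $(t_0,\infty)$.

Let $\xi$ be uniform on $\{0,1\}$. The continuous process $X^n_t=\xi a_n(t)$ is strong Markov, because its value at any time determines $\xi$. It converges to $X_t=\xi a(t)$. All of these processes, including the limit, have the drift
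\[
b(t,x)=\begin{cases}-1_{\{x>0\}},&t<t_0,\\ \rho(t,x^+),&t\ge t_0,\end{cases}
\]
which has modulus $\rho$ since $\rho(t,\cdot)$ is subadditive. However, $X_{t_0}=0$, while $X_{t_0+1}$ is $\F_{t_0}$-measurable and not constant. So $X$ is not strong Markov, and statements (b) and (c) of Theorem \ref{thm:modulus} both fail. The same merging and splitting of paths is used in \cite{BJ} to show that quantile processes need not be Markov.

\subsection{A Bessel process with a random sign}

Fix $1\le p<d<2$. Let $B$ be a Bessel process of dimension $d$ started at $1$, so that $dB=dW+\frac{d-1}{2B}\,dt$, and let $\xi$ be an independent uniform sign. The processes $X^n=\xi(B+1/n)$ are continuous and strong Markov, and converge to $X=\xi B$. Each of them, and $X$ too, has the form \eqref{eq:energy} with $M=\xi W$, $b=0$ and $\lambda=\xi(d-1)/(2B)$. Comparison with the Bessel process started at $0$ gives $\E[B_t^{-p}]\le ct^{-p/2}$. So $\int_0^T|\lambda|^p\,d\langle M\rangle$ is finite, and it does not depend on $n$.

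At the first zero $\tau$ of $B$, the pair $(\tau,X_\tau)$ is independent of $\xi$, whereas $\E[\operatorname{sign}X_{\tau+1}\mid\F_\tau]=\xi$. Hence $X$ is not strong Markov, and both parts of Corollary \ref{cor:energy} fail for exponents below $2$.

\subsection{A Poisson process with two states merged}

Let $N$ be a standard Poisson process, which is an ACD, and put $X=1_{\{N\ge1\}}+1_{\{N\ge3\}}$. Its law $\PP$ is a diffusion limit, by Lemma \ref{lem:image} below. The holding time of $X$ at $1$ has density $ue^{-u}$, so $X$ is not Markov. Let $\QQ$ be obtained by changing this density to $e^{-u/2}/2$. Then $\QQ$ is equivalent to $\PP$ with $d\PP/d\QQ\le2$, and under $\QQ$ the process has the decreasing drift $1-x/2$. Thus $\{\PP\}$ is admissible, and the additional conditions in cases 2--4 of Theorem \ref{thm:adm} cannot simply be omitted.

\subsection{A limit which is not a monotone image of an ACD}

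Let $U$ be a stationary Ornstein--Uhlenbeck process and $c_n(t)=\min(1,n(t-1)^+)$. The continuous strong Markov processes $(|t-1|+1/n)U_{c_n(t)}$ converge to the continuous process
\[
X_t=(1-t)^+U_0+(t-1)^+U_1.
\]
Suppose that, on some probability space, $X$ is a monotone image of an ACD $\xi$. An increasing function takes only countably many values more than once. For $t\ne1$ the law of $X_t$ has no atoms, so $\xi_t$ is almost surely a function of $X_t$. By continuity in probability, $\xi_1$ is then both a function of $U_0$ and a function of $U_1$. As $(U_0,U_1)$ has a positive density, $\xi_1$ is constant. The Markov property of $\xi$ at time $1$ now makes $U_0$ and $U_1$ independent, which is false.

\section{Ordering the Past}\label{sec:order}

We begin by listing the results that we take from \cite{Low}. Here and below, $Y,Z$ are the coordinate processes on $\D\times\D$ and $\bF^0_t=\F^0_t\otimes\F^0_t$. For a random variable $\xi$ on $\D$, we write $\xi(Y)$ and $\xi(Z)$ for its values on the two paths.

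\begin{lemma}[Lowther]\label{lem:low}\
\begin{enumerate}
\item Let $X$ be an ACD and $s<t$. Let $\mu$ be the law of $X_s$ and $\Pi$ the transition kernel from $s$ to $t$. If $J,J'$ are bounded open intervals with $J$ to the left of $J'$, then
\[
\Pi(x,J')\Pi(y,J)\le\Pi(x,J)\Pi(y,J')\quad\text{for $\mu\otimes\mu$-almost all }x<y.
\]
\item Let $Y,Z$ be independent copies of an ACD and $\tau=\inf\{u\ge s:Y_u\ge Z_u\}$. Almost surely on $\{Y_s<Z_s\}$, we have $Y_\tau=Z_\tau$ if $\tau<\infty$, and
\[
\E\big[1_{\{\tau\le t\}}(g(Z_t)-g(Y_t))\mid\bF^0_s\big]=0\qquad(t\ge s).
\]
\item A diffusion limit which is continuous in probability is almost-continuous.
\item Let $\xi$ be cadlag and adapted. Suppose that, for all $s<t$ and all bounded $1$-Lipschitz $f$, the variable $\E[f(\xi_t)\mid\F_s]$ is a $1$-Lipschitz function of $\xi_s$. Then $\xi$ is strong Markov.
\end{enumerate}
\end{lemma}

\begin{proof}
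Statement 1 follows from Lemmas 3.2 and 3.3 of \cite{Low}, and statements 3 and 4 are Lemmas 3.1 and 4.2 there. Statement 2 is shown in the proofs of Lemmas 3.4 and 4.3 there. The equality $Y_\tau=Z_\tau$ uses only almost-continuity, and the conditional identity is then the strong Markov property of each copy at $\tau$.
\end{proof}

We shall also use the following remark. If $\xi$ is strong Markov then, by the monotone class theorem, Definition \ref{def:acd} extends to bounded Borel functions $f(\tau+t,\xi_{\tau+t})$ of time and space. Consequently, every rescaling of a strong Markov process is strong Markov. The class of diffusion limits has a stronger invariance property.

\begin{lemma}\label{lem:image}
Let $\PP$ be a diffusion limit and $\xi$ a cadlag real valued process. Suppose that for each $t>0$ there is an increasing $h_t:\R\to[-\infty,\infty]$ with $\xi_t=h_t(X_t)$ almost surely. Then the law of $\xi$ is a diffusion limit.
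\end{lemma}

\begin{proof}
Take ACD laws $\PP_n$ converging to $\PP$ on a countable dense set $S=\{s_1,s_2,\dots\}\subset(0,\infty)$. Each $h_t$ is a pointwise limit of increasing homeomorphisms $h^k_t$ of $\R$. To construct them, truncate $h_t$ at $\pm k$, interpolate linearly between the first $k$ points of a dense sequence containing its discontinuities, extend by constants, and add $x/k$.

Let $H^k(t,x)$ equal $h^k_t(x)$ for $t\in\{s_1,\dots,s_k\}$, be linear in $t$ between these times, and be constant in $t$ before the earliest and after the latest. Then $H^k$ is continuous and each $H^k(t,\cdot)$ is an increasing homeomorphism. So $H^k(t,X_t)$ is an ACD under $\PP_n$. Letting $n\to\infty$ and then $k\to\infty$, its law on $\R^S$ tends weakly to that of $\xi$. This convergence is metrizable, so a diagonal sequence has the same limit.
\end{proof}

For the rest of the paper, fix ACD laws $\PP_n\to\PP$ and a countable dense set $S\subset(0,\infty)$ on which the convergence holds. Choose a countable dense $C\subset\R$ with $\PP(X_s\in C)=0$ for all $s\in S$, and finite sets $S_m\uparrow S$ and $C_m\uparrow C$. The points of $C_m$ cut the line into cells, which we number by $q_m(x)=\#\{c\in C_m:c<x\}$. For $s\in S_m$ set
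\[
\G^m_s=\sigma\big(q_m(X_u):u\in S_m,\ u\le s\big).
\]
For fixed $s\in S$, these finite $\sigma$-algebras increase with $m$ and generate $\F^0_s$.

A \emph{history} at time $s$ and level $m$ is an atom of $\G^m_s$ with positive $\PP$-probability. It is specified by a finite sequence of cells. For two such histories write $A\prec B$ if, \emph{at the last time at which their cells differ}, the cell of $A$ is the lower one. This is a total order.

\begin{lemma}\label{lem:order}
Let $A\preceq B$ be histories at time $s$. Then $\E[f(X_u)\mid A]\le\E[f(X_u)\mid B]$ for all $u\ge s$ and all bounded increasing $f$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{(x,y):x<y\}$. For finite measures on $\R$, write $\alpha\le_{\rm lr}\alpha'$ if the antisymmetric measure $\nu=\alpha\otimes\alpha'-\alpha'\otimes\alpha$ is nonnegative on Borel subsets of $\Lambda$. This relation survives the restriction of both measures to the same set. For bounded increasing $f$, it implies
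\begin{equation}\label{eq:lrst}
\alpha(1)\alpha'(f)-\alpha(f)\alpha'(1)=\int_\Lambda(f(y)-f(x))\,d\nu\ge0.
\end{equation}
It is also preserved by a kernel $\Pi$ as in Lemma \ref{lem:low}(1), provided that $\alpha,\alpha'\ll\mu$. Indeed, for $J,J'$ as in that statement,
\[
(\alpha\Pi\otimes\alpha'\Pi-\alpha'\Pi\otimes\alpha\Pi)(J\times J')
=\int_\Lambda\big(\Pi(x,J)\Pi(y,J')-\Pi(y,J)\Pi(x,J')\big)\,d\nu\ge0.
\]
By decreasing limits, nonnegativity extends to half-open rectangles with closure in $\Lambda$. It extends to open subsets of $\Lambda$ by taking disjoint unions, and to Borel subsets by regularity.

Now suppose that $A\prec B$. Let $s_0$ be the last time at which they differ, and let $s_0<\dots<s_k=s$ be the points of $S_m\cap[s_0,s]$. Write $A_j\supseteq A$ and $B_j\supseteq B$ for the corresponding histories at time $s_j$, and put
\[
\alpha_j=\PP_n(A_j\cap\{X_{s_j}\in\cdot\}),\qquad\alpha'_j=\PP_n(B_j\cap\{X_{s_j}\in\cdot\}).
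\]
We have $\alpha_0\le_{\rm lr}\alpha_0'$, because $\alpha_0$ is carried by a lower cell than $\alpha_0'$. By the Markov property under $\PP_n$, the pair $(\alpha_{j+1},\alpha'_{j+1})$ arises from $(\alpha_j,\alpha_j')$ by applying a transition kernel and then restricting both measures to the same cell. Hence $\alpha_k\le_{\rm lr}\alpha_k'$. Applying the kernel from $s$ to $u$, if $u>s$, and then \eqref{eq:lrst} gives
\[
\E_{\PP_n}[f(X_u)1_A]\,\PP_n(B)\le\E_{\PP_n}[f(X_u)1_B]\,\PP_n(A).
\]
For continuous $f$ and $u\in S$, the choice of $C$ allows us to let $n\to\infty$. Right-continuity of $X$ extends the result to all $u\ge s$. Finally, bounded continuous increasing functions determine the stochastic order.
\end{proof}

It follows that the histories form a stochastically monotone Markov chain.

\begin{corollary}\label{cor:chain}
Let $s<t$ be in $S_m$. If $\xi$ is an increasing function of the history at time $t$, then $\E[\xi\mid\G^m_s]$ is an increasing function of the history at time $s$.
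\end{corollary}

\begin{proof}
By induction, assume that $s,t$ are consecutive in $S_m$. Let $A\preceq B$ be histories at time $s$. Sample $q_m(X_t)$ given $A$, and given $B$, by evaluating the two conditional quantile functions at one uniform random variable. By Lemma \ref{lem:order} the results satisfy $i\le j$. Whether $i<j$ or $i=j$, the extended histories satisfy $(A,i)\preceq(B,j)$. Taking expectations proves the claim.
\end{proof}

\section{The Potential Process}\label{sec:pot}

In this section we prove the first part of Theorem \ref{thm:main}. For $t<u\le\infty$ put
\[
V^u_t=\int_t^ue^{t-v}g(X_v)\,dv,\qquad R^u_t=\E[V^u_t\mid\F_t]=e^t\Big(\E[V_0^u\mid\F_t]-\int_0^te^{-v}g(X_v)\,dv\Big),
\]
using the cadlag version of the martingale on the right. Write $V=V^\infty$, so that $R=R^\infty$. Martingale convergence shows that, for each $u$, almost surely
\begin{equation}\label{eq:limits}
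R^u_t=\lim_{s\downarrow t}\E[V^u_s\mid\F^0_s]=\lim_{s\downarrow t}\ \lim_{m\to\infty}\E[V^u_s\mid\G^m_s]\qquad\text{for all }t<u,
\end{equation}
where $s$ runs through $S\cap(t,u)$. This lets us turn inequalities between histories into inequalities valid for \emph{every} pair of paths outside a single null set, at all times. That is much more than an almost sure statement under $\PP\otimes\PP$, and it is what the strong Markov property requires.

\begin{lemma}\label{lem:Rsm}
The process $R$ is strong Markov.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $1$-Lipschitz, and let $s<t$ be in $S_m$. By Lemma \ref{lem:order}, $\xi=\E[V_t\mid\G^m_t]$ is an increasing function of the history at time $t$. So are $\xi+f(\xi)$ and $\xi-f(\xi)$; this device is used for martingales in \cite[Corollary 5.3]{BPS}. For histories $A\preceq B$ at time $s$, Corollary \ref{cor:chain} gives the first inequality in
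\[
\big|\E[f(\xi)\mid B]-\E[f(\xi)\mid A]\big|\le\E[V_t\mid B]-\E[V_t\mid A]\le e^{t-s}\big(\E[V_s\mid B]-\E[V_s\mid A]\big).
\]
The second follows from Lemma \ref{lem:order} and $V_s=V_s^t+e^{s-t}V_t$. Any two histories are comparable, so
\[
\E\big[f(\E[V_t\mid\G^m_t])\mid\G^m_s\big]=f_m\big(\E[V_s\mid\G^m_s]\big)
\]
for an $e^{t-s}$-Lipschitz function $f_m:\R\to\R$ bounded by $\sup|f|$.

Let $m\to\infty$ along a subsequence on which $f_m$ converges locally uniformly. This gives the same kind of identity with $\F^0$ in place of $\G^m$, for all $s<t$ in $S$. For arbitrary $s<t$, approach both times strictly from above through $S$, and use \eqref{eq:limits} and the Arzel\`a--Ascoli theorem again. We find that $\E[f(R_t)\mid\F_s]$ is an $e^{t-s}$-Lipschitz function of $R_s$. By Lemma \ref{lem:low}(4), $e^{-t}R_t$ is strong Markov, and so is its rescaling $R$.
\end{proof}

Next we show that $R$ determines $X$.

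\begin{lemma}\label{lem:RX}
There is a set $\Omega_0$ of probability one such that, for all $\omega,\omega'\in\Omega_0$ and $t\ge0$,
\[
R_t(\omega)\le R_t(\omega')\quad\Longrightarrow\quad X_t(\omega)\le X_t(\omega').
\]
\end{lemma}

\begin{proof}
For histories $A\preceq B$ at time $s<u$, Lemma \ref{lem:order} gives
\[
0\le\E[V^u_s\mid B]-\E[V^u_s\mid A]\le\E[V_s\mid B]-\E[V_s\mid A].
\]
Since the order is total, \eqref{eq:limits} implies that
\begin{equation}\label{eq:Ru}
R^u_t(\omega)-R^u_t(\omega')\le\big(R_t(\omega)-R_t(\omega')\big)^+
\end{equation}
for all dyadic $u$, all $t<u$, and all $\omega,\omega'$ outside one null set. Put $u_k(t)=2^{-k}(\lfloor2^kt\rfloor+1)$ and define the optional process
\[
\Gamma_t=\limsup_{k\to\infty}\frac{R_t^{u_k(t)}}{u_k(t)-t}.
\]
At a bounded stopping time $\tau$, this ratio is the conditional expectation given $\F_\tau$ of $V_\tau^{u_k(\tau)}/(u_k(\tau)-\tau)$. The latter lies in $[0,1]$ and tends to $g(X_\tau)$. So $\Gamma_\tau=g(X_\tau)$ almost surely, and the optional section theorem shows that $\Gamma$ and $g(X)$ are indistinguishable. The result now follows from \eqref{eq:Ru}, as $g$ is strictly increasing.
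\end{proof}

To express this by a Borel function we use Lusin's theorem that disjoint analytic sets can be separated by a Borel set \cite[Theorem 14.7]{Kec}.

\begin{lemma}\label{lem:borel}
Let $\xi,\eta$ be cadlag real valued processes on $(\D,\PP)$. Suppose that $\xi_t(\omega)\le\xi_t(\omega')$ implies $\eta_t(\omega)\le\eta_t(\omega')$, for all $t$ and all $\omega,\omega'$ in a set $\Omega_0$ of probability one. Then $\eta$ is a monotone image of $\xi$.
\end{lemma}

\begin{proof}
Shrinking $\Omega_0$, assume that it is Borel and that $\xi,\eta$ are Borel on $\R_+\times\Omega_0$. For rational $c$, the sets
\begin{align*}
A_c&=\{(t,x):\xi_t(\omega)\le x\text{ and }\eta_t(\omega)>c\text{ for some }\omega\in\Omega_0\},\\
B_c&=\{(t,x):\xi_t(\omega)\ge x\text{ and }\eta_t(\omega)\le c\text{ for some }\omega\in\Omega_0\}
\end{align*}
are analytic and disjoint. Choose a Borel set containing $A_c$ and missing $B_c$. Its upward closure in $x$ is analytic and still misses $B_c$, so it is contained in another Borel set missing $B_c$. Repeating this and taking the union, we obtain a Borel set $E_c\supseteq A_c$ which misses $B_c$ and is upward closed in $x$. The function $\phi(t,x)=\sup\{c:(t,x)\in E_c\}$ is Borel, is increasing in $x$, and satisfies $\phi(t,\xi_t)=\eta_t$ on $\Omega_0$.
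\end{proof}

\begin{corollary}\label{cor:structure}\
\begin{enumerate}
\item $X$ is a monotone image of $R$, and $R$ has a drift satisfying \eqref{eq:lip} with $K=1$.
\item If $X_t$ has no atoms for every $t>0$, then $X$ is Markov.
\item Suppose that, for all $t$ and all $\omega,\omega'$ in a set of probability one,
\begin{equation}\label{eq:same}
X_t(\omega)=X_t(\omega')\quad\Longrightarrow\quad R_t(\omega)=R_t(\omega').
\end{equation}
Then $R$ is a rescaling of $X$, and $X$ is strong Markov.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas \ref{lem:RX} and \ref{lem:borel} give $X_t=\phi(t,R_t)$ with $\phi(t,\cdot)$ increasing. Since $e^{-t}R_t+\int_0^te^{-u}g(X_u)\,du$ is a martingale, integration by parts shows that $R$ has drift $b(t,r)=r-g(\phi(t,r))$, where $g(-\infty)=0$ and $g(\infty)=1$. This proves statement 1.

The function $\phi(t,\cdot)$ takes only countably many values more than once. If $X_t$ has no atoms, $R_t$ is therefore almost surely a function of $X_t$. By Lemma \ref{lem:Rsm}, $\E[f(X_u)\mid\F_t]$ is a function of $R_t$ for $u>t$, and statement 2 follows.

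Finally, Lemma \ref{lem:RX} shows that $X_t(\omega)<X_t(\omega')$ implies $R_t(\omega)<R_t(\omega')$. Together with \eqref{eq:same} and Lemma \ref{lem:borel}, this makes $R$ a monotone image of $X$. So the two processes are rescalings of each other, and Lemma \ref{lem:Rsm} applies.
\end{proof}

\section{The Strong Markov Property}\label{sec:sm}

It remains to deduce \eqref{eq:same} from the drift conditions. After stopping and changing measure we no longer expect a deterministic modulus of continuity for $R_t$ as a function of $X_t$. Instead, we allow an error given by a martingale of small mean. Call two histories $A,B$ at time $s$ \emph{$\delta$-close} if $|X_s(\omega)-X_s(\omega')|\le\delta$ for all $\omega\in A$ and $\omega'\in B$.

\begin{lemma}\label{lem:crit}
Suppose that, for all $T,\eps>0$, there are $\delta>0$ and a random variable $\beta\ge0$ with $\E[\beta]\le3\eps$ such that
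\begin{equation}\label{eq:crit}
\big|\E[V_s\mid A]-\E[V_s\mid B]\big|\le\E[\beta\mid A]+\E[\beta\mid B]+e^{s-T}
\end{equation}
for every $m$, every $s\in S_m\cap[0,T]$ and all $\delta$-close histories $A,B$ at time $s$ and level $m$. Then $X$ is strong Markov.
\end{lemma}

\begin{proof}
Let $\delta_k,\beta_k$ correspond to $T=k$ and $\eps=4^{-k}$, and put $\beta_k^*=\sup_{s\in S}\E[\beta_k\mid\F^0_s]$. Doob's inequality gives $\PP(\beta_k^*>2^{-k})\le3\cdot2^{-k}$, so $\beta_k^*\to0$ almost surely. Discard a null set so that this convergence holds, \eqref{eq:limits} holds for $u=\infty$, every path lies in a history at each time and level, and $\E[\beta_k\mid\G^m_s]\to\E[\beta_k\mid\F^0_s]$ for all $k$ and $s\in S$.

Let $\omega,\omega'$ be two of the remaining paths with $X_t(\omega)=X_t(\omega')$, and take $k>t$. For $s\in S$ slightly larger than $t$, we have $|X_s(\omega)-X_s(\omega')|<\delta_k$. The histories of $\omega,\omega'$ at time $s$ are then $\delta_k$-close for large $m$. Letting $m\to\infty$ and then $s\downarrow t$ in \eqref{eq:crit} gives
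\[
|R_t(\omega)-R_t(\omega')|\le\beta_k^*(\omega)+\beta_k^*(\omega')+e^{t-k}.
\]
Letting $k\to\infty$ proves \eqref{eq:same}, and Corollary \ref{cor:structure} completes the proof.
\end{proof}

We shall verify this criterion by running two copies of the process for as long as they remain ordered. The next definition and lemma apply to an arbitrary law $\PP$, and will be used for the $\PP_n$ as well as for their limit.

\begin{definition}\label{def:coupling}
An \emph{ordered coupling} of $\PP$ at time $s\in S$ is a triple $(\bP,H,\tau)$ with the following properties.
\begin{enumerate}
\item $\bP$ is a probability measure on $\D\times\D$ with both marginals $\PP$, and it agrees with $\PP\otimes\PP$ on $\bF^0_s$.
\item For all $t\in S$ and bounded measurable $\xi$, we have $\bE[\xi(Y)\mid\bF^0_t]=\E[\xi\mid\F^0_t](Y)$, and likewise for $Z$.
\item $H\in\bF^0_s$, and $\tau\ge s$ is a stopping time of the usual $\bP$-augmentation $(\bF_t)$ of $(\bF^0_t)$. Almost surely on $H$, we have $Y_t\le Z_t$ for all finite $t\in[s,\tau]$.
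\end{enumerate}
\end{definition}

The measure $\PP\otimes\PP$ always has the first two properties. Taking right limits in property 2 shows that $(\F_t)$-martingales, evaluated on either path, are $(\bF_t)$-martingales. The same then holds for local martingales. The following estimate says that ordered copies which start close together are unlikely to separate.

\begin{lemma}\label{lem:sep}
Given $T,\eps,L>0$ and a uniqueness modulus $\rho$, there is a $\delta>0$ with the following property. Let $\PP,\QQ,\zeta,b$ be as in Definition \ref{def:adm} for these data. Then there is a random variable $0\le\beta\le1+\eps$ with $\E[\beta]\le3\eps$ such that
\begin{equation}\label{eq:sep}
\bE\big[1_{\{t<\tau\}}(g(Z_t)-g(Y_t))\mid\bF^0_s\big]\le\E[\beta\mid\F^0_s](Y)+\E[\beta\mid\F^0_s](Z)
\end{equation}
almost surely on $H\cap\{Z_s-Y_s\le\delta\}$. This holds whenever $s\in S$, $s\le t\le T$, and $(\bP,H,\tau)$ is an ordered coupling at time $s$, provided that $\bP=\PP\otimes\PP$ or $\QQ=\PP$.
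\end{lemma}

\begin{proof}
Using Lemma \ref{lem:ode}, choose $\delta$ with $L^2r_{0,\delta}(T)\le\eps^3$. Put $\ell=d\QQ/d\PP\ge1/L$ and $\ell_u=\E[\ell\mid\F^0_u]$, and define
\[
N=\{\zeta<T\}\cup\Big\{\sup_{u\in S}\ell_u>1/\eps\Big\},\qquad\beta=\eps+1_N.
\]
Doob's inequality gives $\PP(N)\le2\eps$, so $\E[\beta]\le3\eps$.

Let $\bQ$ have density $\ell(Y)\ell(Z)$ with respect to $\bP$. Then $\bQ=\QQ\otimes\QQ$ if $\bP=\PP\otimes\PP$, and $\bQ=\bP$ if $\QQ=\PP$. In both cases, $\QQ$-local martingales evaluated on either path are $\bQ$-local martingales. Set
\[
G=H\cap\{Z_s-Y_s\le\delta\},\qquad\theta=s\vee\big(\tau\wedge\zeta(Y)\wedge\zeta(Z)\big),\qquad U_t=1_G(Z_{t\wedge\theta}-Y_{t\wedge\theta})
\]
for $t\ge s$. Then $U\ge0$, and \eqref{eq:mod} gives
\[
U_t=U_s+M_t+1_G\int_s^{t\wedge\theta}\big(b(u,Z_u)-b(u,Y_u)\big)\,du\le\delta+M_t+\int_s^t\rho(u,U_u)\,du,
\]
where $M$ is a $\bQ$-local martingale with $M_s=0$. Choose stopping times $\theta_k\ge s$ increasing to infinity which reduce $M$, and such that $U\le k$ on $[s,\theta_k)$. For $E\in\bF^0_s$ of positive probability, the function $m(t)=\E_{\bQ}[U_{t\wedge\theta_k}\mid E]$ is locally bounded. By Jensen's inequality it satisfies $m(t)\le\delta+\int_s^t\rho(u,m(u))\,du$. Lemma \ref{lem:ode} and Fatou's lemma therefore give $\E_{\bQ}[U_t\mid\bF^0_s]\le r_{0,\delta}(T)$ for $t\le T$. Returning to $\bP$ by Bayes' formula,
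\[
\bE[U_t\mid\bF^0_s]\le L^2\,\bE[\ell(Y)\ell(Z)U_t\mid\bF^0_s]\le L^2\ell_s(Y)\ell_s(Z)\,r_{0,\delta}(T).
\]
Where $\ell_s(Y)$ and $\ell_s(Z)$ are both at most $1/\eps$, the right hand side is at most $\eps$. There, \eqref{eq:sep} follows from the bound
\[
1_G1_{\{t<\tau\}}(g(Z_t)-g(Y_t))\le U_t+1_N(Y)+1_N(Z),
\]
which holds because $g$ is $1$-Lipschitz with values in $(0,1)$. Elsewhere, the right hand side of \eqref{eq:sep} is at least $1$, since $\{\ell_s>1/\eps\}$ is an $\F^0_s$-measurable subset of $N$.
\end{proof}

We return to the fixed diffusion limit $\PP$. For conditions on the limit alone, we need couplings of $\PP$ which do not presuppose the strong Markov property. Write $\hat R_s=\E[V_s\mid\F^0_s]$.

\begin{lemma}\label{lem:couplings}
Let $s\in S$ and $H=\{\hat R_s(Y)<\hat R_s(Z)\}$. There is an ordered coupling $(\bP,H,\tau)$ of $\PP$ at time $s$ such that, almost surely on $H$,
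\begin{equation}\label{eq:gap}
\hat R_s(Z)-\hat R_s(Y)\le\bE\left[\int_s^\tau e^{s-t}(g(Z_t)-g(Y_t))\,dt\,\Big|\,\bF^0_s\right].
\end{equation}
We can take $\bP=\PP\otimes\PP$ if $X$ is continuous, or if it is Markov and continuous in probability.
\end{lemma}

\begin{proof}
\emph{The general case.} For each $m$ with $s\in S_m$, construct a measure $\bP_m$ as follows. Sample two histories at time $s$ independently. Extend them through the later times of $S_m$ by the quantile coupling in the proof of Corollary \ref{cor:chain}, using a new uniform variable at each step. Finally, sample $Y$ and $Z$ independently from $\PP$ conditioned on their complete histories.

Both marginals of $\bP_m$ are $\PP$. Given the two histories at a time $t\in S_m$, the law of $Y$ is $\PP$ conditioned on its own history. So, for bounded measurable $\xi$ and $A,B\in\G^m_t$,
\begin{equation}\label{eq:causal}
\bE_m\big[(\xi-\E[\xi\mid\G^m_t])(Y)\,1_A(Y)1_B(Z)\big]=0,
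\end{equation}
and likewise with $Y,Z$ exchanged. By Lemma \ref{lem:order}, if $\E[V_s\mid\G^m_s]$ is smaller on $Y$ than on $Z$, then $Y$ has the lower history at time $s$. The construction preserves the order of the histories. Hence, for $c\in\R$, $c'\in C_m$ and $t\in S_m\cap[s,\infty)$,
\begin{equation}\label{eq:nocross}
\bP_m\big(\E[V_s\mid\G^m_s](Y)<c<\E[V_s\mid\G^m_s](Z),\ Z_t<c'<Y_t\big)=0.
\end{equation}

As the marginals are fixed, a subsequence of $\bP_m$ converges weakly, for the Skorokhod topology on each factor, to a measure $\bP$ with the same marginals. Along this subsequence,
\[
\bE_m[\xi_m(Y)\eta_m(Z)]\to\bE[\xi(Y)\eta(Z)]
\]
whenever $\xi_m,\eta_m$ are uniformly bounded and tend to $\xi,\eta$ in $L^1(\PP)$. This follows by approximating $\xi,\eta$ in $L^1(\PP)$ by bounded continuous functions. Independence of the histories at time $s$ therefore gives property 1 of Definition \ref{def:coupling}, and \eqref{eq:causal} gives property 2. If $c$ is not an atom of $\hat R_s$, then \eqref{eq:nocross} gives
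\[
\bP\big(\hat R_s(Y)<c<\hat R_s(Z),\ Z_t<c'<Y_t\big)=0.
\]
Let $c$ run through a countable dense set of such values, $c'$ through $C$, and $t$ through $S\cap[s,\infty)$. By right-continuity, $Y\le Z$ on $[s,\infty)$ almost surely on $H$. We can thus take $\tau=\infty$, and \eqref{eq:gap} holds with equality by property 2.

In the other two cases let $\bP=\PP\otimes\PP$. For any stopping time $\tau\ge s$, optional sampling shows that the left side of \eqref{eq:gap} minus the right side equals
\[
\bE\big[1_{\{\tau<\infty\}}e^{s-\tau}(R_\tau(Z)-R_\tau(Y))\mid\bF^0_s\big].
\]
So it is enough to find $\tau$ such that, on $H$, we have $Y\le Z$ on $[s,\tau]$ and $R_\tau(Z)\le R_\tau(Y)$ when $\tau<\infty$.

\emph{The continuous case.} Take $\tau=\inf\{t\ge s:Y_t>Z_t\}$. Almost surely on $H$, the history of $Y$ at time $s$ is lower than that of $Z$ for all large $m$, so $Y_s\le Z_s$. By continuity, $Y\le Z$ on $[s,\tau]$. Lemma \ref{lem:RX} gives $R_t(Y)>R_t(Z)$ whenever $Y_t>Z_t$. Such times accumulate at $\tau$ from the right when $\tau<\infty$, so $R_\tau(Y)\ge R_\tau(Z)$.

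\emph{The Markov case.} For each $t>0$, the variable $R_t=\hat R_t$ is almost surely a function of $X_t$, which can be taken increasing by Lemma \ref{lem:RX}. The law of $R$ is thus a diffusion limit, by Lemma \ref{lem:image}. As $X_t=X_{t-}$ almost surely, $R_t$ is $\F_{t-}$-measurable, and so $R_{t-}=\E[R_t\mid\F_{t-}]=R_t$ almost surely. Lemma \ref{lem:low}(3) now shows that $R$ is almost-continuous. Take $\tau=\inf\{t\ge s:R_t(Y)\ge R_t(Z)\}$. On $H$, almost-continuity gives $R_\tau(Y)=R_\tau(Z)$ when $\tau<\infty$. Hence $R(Y)\le R(Z)$ on $[s,\tau]$, and Lemma \ref{lem:RX} gives $Y\le Z$ there.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Fix $T,\eps>0$. Take $L,\rho$ from Definition \ref{def:adm} and $\delta$ from Lemma \ref{lem:sep}. We verify the hypothesis of Lemma \ref{lem:crit}.

In cases 2--4, let $\beta$ be given by Lemma \ref{lem:sep} for $\PP$. For $s\in S\cap[0,T]$, use the coupling of Lemma \ref{lem:couplings}, with $\bP=\PP\otimes\PP$ in cases 3 and 4. Inequalities \eqref{eq:sep} and \eqref{eq:gap} give
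\[
|\hat R_s(Z)-\hat R_s(Y)|\le\E[\beta\mid\F^0_s](Y)+\E[\beta\mid\F^0_s](Z)+e^{s-T}
\]
on $H\cap\{|Z_s-Y_s|\le\delta\}$. All terms are $\bF^0_s$-measurable, so this holds almost surely for $\PP\otimes\PP$. By symmetry it holds on the whole of $\{|Z_s-Y_s|\le\delta\}$. Averaging over $A\times B$, for $\delta$-close histories $A,B$, gives \eqref{eq:crit}.

In case 1, let $\beta_n$ be given by Lemma \ref{lem:sep} for $\PP_n$. Note that $\delta$ does not depend on $n$. By Lemma \ref{lem:low}(2), the measure $\PP_n\otimes\PP_n$, the event $H=\{Y_s<Z_s\}$ and the time $\tau=\inf\{u\ge s:Y_u\ge Z_u\}$ form an ordered coupling. On $H$, the left side of \eqref{eq:sep} is nonnegative and equal to
\[
\E_{\PP_n}[g(X_t)\mid\F^0_s](Z)-\E_{\PP_n}[g(X_t)\mid\F^0_s](Y).
\]
This difference vanishes on $\{Y_s=Z_s\}$, by the Markov property under $\PP_n$. Let $A,B$ be $\delta$-close histories at time $s$, and let $n$ be large enough that they have positive $\PP_n$-probability. Using symmetry and averaging as before,
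\begin{equation}\label{eq:n}
\big|\E_{\PP_n}[g(X_t)\mid A]-\E_{\PP_n}[g(X_t)\mid B]\big|\le\E_{\PP_n}[\beta_n\mid A]+\E_{\PP_n}[\beta_n\mid B]\qquad(s\le t\le T).
\end{equation}

The union $\mathcal A$ of all the $\G^m_s$ is a countable algebra, and $\PP_n(E)\to\PP(E)$ for $E\in\mathcal A$. Pass to a subsequence along which $\E_{\PP_n}[\beta_n1_E]$ has a limit $\nu(E)$ for every $E\in\mathcal A$. Then $\nu$ is additive, $0\le\nu\le(1+\eps)\PP$ and $\nu(\D)\le3\eps$. So $\nu$ extends to a measure with a density $\beta\ge0$ with respect to $\PP$, and $\E[\beta]\le3\eps$. For $t\in S$, taking limits in \eqref{eq:n} gives
\[
\big|\E[g(X_t)\mid A]-\E[g(X_t)\mid B]\big|\le\E[\beta\mid A]+\E[\beta\mid B].
\]
By right-continuity this holds for all $t\in[s,T)$. Integrating against $e^{s-t}\,dt$, and bounding the contribution of $[T,\infty)$ by $e^{s-T}$, gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus} and Corollary \ref{cor:mart}]
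If (a) holds, then (b) and (c) follow from cases 1 and 2 of Theorem \ref{thm:adm}, with $\zeta=T$ and no change of measure. If (a) fails, then so do (b) and (c), by Section \ref{ex:osgood}. The corollary is statement (c) with $\rho=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
Under $\PP_n$, put $N=-\int\lambda^n\,dM^n$, so that $\langle N\rangle$ is the energy. For $k>0$ let $\zeta=T\wedge\inf\{t:|N_t|\vee\langle N\rangle_t\ge k\}$. As $\E_{\PP_n}[N_\zeta^2]\le k$,
\[
\PP_n(\zeta<T)\le\PP_n(\langle N\rangle_T\ge k)+1/k.
\]
By tightness, we can choose $k$ so that this is at most $\eps$ for every $n$. Define $\QQ$ by $d\QQ/d\PP_n=\exp(N_\zeta-\langle N\rangle_\zeta/2)$, which lies between $e^{-3k/2}$ and $e^k$. By Girsanov's theorem, $M^n+\int\lambda^n\,d\langle M^n\rangle$ stopped at $\zeta$ is a $\QQ$-local martingale. So $\{\PP_n\}$ is admissible, and case 1 of Theorem \ref{thm:adm} applies. For the last assertion, the same argument shows that $\{\PP\}$ is admissible, and case 3 applies.
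\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertions are Lemma \ref{lem:Rsm} and Corollary \ref{cor:structure}(1). If (b) holds then so does \eqref{eq:same}. Corollary \ref{cor:structure} then gives (a), and gives (c) with $R$ as the rescaling.

Suppose that (a) holds. For each $t$, choose a Borel function $F_t$ with values in $[0,1]$ such that $\E[g(X_{\tau+t})\mid\F_\tau]=F_t(\tau,X_\tau)$ at all finite stopping times. Put
\[
h=\limsup_{k\to\infty}\sum_{j=1}^\infty\big(e^{-(j-1)/k}-e^{-j/k}\big)F_{j/k}.
\]
Right-continuity of $X$ and bounded convergence give $h(\tau,X_\tau)=\E[V_\tau\mid\F_\tau]=R_\tau$ almost surely. The optional section theorem then yields (b).

Finally, suppose that (c) holds for a rescaling $\xi$ of $X$. By Lemma \ref{lem:image}, the law of $\xi$ is a diffusion limit. The augmented natural filtration of $\xi$ is $(\F_t)$, so $\xi$ has a drift with modulus $K^+r$ in its own filtration. By Theorem \ref{thm:modulus}(c), $\xi$ is strong Markov. Hence so is its rescaling $X$, which proves (a).
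\end{proof}

\end{document}
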